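\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,natbib}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{SPDE-based stationary random fields without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\quad Carrizo Vergara, Allard and Desassis characterized the existence of stationary solutions to a linear Stochastic Partial Differential Equation (SPDE) when both the source term and the solution have finite variance. We remove both assumptions for source terms obtained by filtering an arbitrary tempered L\'evy White Noise. A necessary and sufficient condition for existence is proven among all stationary random tempered distributions. Every solution is shown to be a linear filter of the noise plus an independent field whose spectrum lies in the zeros of the symbol. For a Gaussian source term, the original criterion remains necessary if the symbol has finitely many zeros, or if its zeros are negligible and the source has a spectral density. Counterexamples show that it fails for general Gaussian sources. Exact conditions on the dimension and on the noise follow for the Poisson and heat equations, and the wave equation has no stationary solution for any L\'evy White Noise.

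\section{Introduction}

In the SPDE approach to geostatistics \citep{Whittle,Lindgren}, a model is specified as a stationary solution of an equation $\cL_gU=X$, where $\cL_g$ multiplies the Fourier transform by a symbol function $g$. The first question is whether such a solution exists. \citet[Theorem 1]{CAD} answered it for square-integrable generalized random fields. If $X$ has spectral measure $\mu_X$, a second order stationary solution exists if and only if
\begin{equation}\label{eq:CAD}
\int_{\R^d}\frac{d\mu_X(\xi)}{|g(\xi)|^2(1+|\xi|^2)^N}<\infty\quad\text{for some }N\in\mathbb N,
\end{equation}
and its spectral measure is unique if and only if $g$ has no zero. This says nothing about heavy-tailed source terms. Even for Gaussian White Noise, it leaves open whether a solution of infinite variance can exist when (\ref{eq:CAD}) fails.

In dimension one, \citet{BL} settled the corresponding problem for ordinary differential equations driven by a L\'evy process. In higher dimensions, the results known to us either give sufficient conditions or prescribe the form of the solution. \citet{Berger20} constructs stationary solutions of $p(D)U=q(D)L$, for a L\'evy White Noise $L$, by convolution with a kernel, and gives a necessary condition for the convolution with a kernel of constant sign to be defined. \citet{Berger19} proves existence and uniqueness among tempered distributions when the symbol is a polynomial without zeros. \citet{DH19} study convolutions of symmetric pure jump noises with a fundamental solution. On the lattice, \citet{Drapatz} characterizes the existence of \emph{linear} solutions of spatial ARMA equations, and shows that \emph{causal} solutions are linear after symmetrization.

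The difficulty is that, when $g$ has zeros, the homogeneous equation may have an infinite-dimensional space of solutions. An element of this space, chosen as a nonlinear function of the noise, might cancel the divergence of the convolution. This does happen if arbitrary growth at infinity is allowed. \citet{SSW} construct a translation-equivariant Borel right inverse of the Laplacian on distributions without periods. Hence the Poisson equation with White Noise has stationary, non-tempered solutions in dimensions $2$, $3$ and $4$, where (\ref{eq:CAD}) fails.

This work shows that no such cancellation occurs among tempered distributions. We assume neither moments, nor linearity, nor causality, nor that the solution is a function of the noise. The proof starts from the fact that a stationary tempered field with a negligible spectrum is independent of any jointly stationary noise. This is a form of the disjointness between zero entropy systems and independent processes \citep{Furstenberg}. A related use of the spectrum of polynomially growing realizations appears in \citet{BSW}. We then resample the noise on periodic sets, and deduce that a solution must depend additively on it.

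Section \ref{sec:main} presents the main result and Section \ref{sec:proof} proves it. Section \ref{sec:gauss} examines whether (\ref{eq:CAD}) is necessary for every Gaussian source term. Sections \ref{sec:space} and \ref{sec:time} treat spatial and spatio-temporal models, and Section \ref{sec:conc} states what remains open.

\section{Presentation of the main theoretical result}\label{sec:main}

\subsection{Introduction}

Let $\cS$ be the real Schwartz space over $\R^d$, with norms $\|\varphi\|_N=\max_{|\alpha|\le N}\sup_x(1+|x|)^N|\partial^\alpha\varphi(x)|$. A \emph{random field} is a random element of $\cS'$. By Minlos' theorem, every linear map from $\cS$ to random variables which is continuous in probability has such a version, so the fields of \citet{CAD} are included. \emph{Stationary} means that the law is invariant under the translations $\tau_x$, where $\tau_x\varphi=\varphi(\cdot-x)$. We write $\hat u=\mathscr Fu$ for the unitary Fourier transform. A field $H$ has \emph{spectrum in} a closed set $Z$ if $\operatorname{supp}\hat H\subset Z$ almost surely. A test function is \emph{band-limited} if its Fourier transform has compact support, and $\cS_Z$ is the space of those for which this support does not meet $Z$. \emph{Negligible} refers to Lebesgue measure.

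A \emph{symbol function} $g$ is continuous, polynomially bounded and Hermitian, that is, $g(-\xi)=\overline{g(\xi)}$. We call it \emph{smooth} if it has polynomially bounded derivatives of all orders. In that case $\cL_gu=\mathscr F^{-1}(g\hat u)$ is defined on all of $\cS'$. For a Hermitian function $m$, we denote by $T_m\varphi=\mathscr F^{-1}(\overline m\hat\varphi)$ the transposed operator.

Throughout, $L$ is a L\'evy White Noise with triplet $(\gamma,\sigma^2,\nu)$:
\[
\langle L,\varphi\rangle=\gamma\int\varphi+\sigma\int\varphi\,dW+\iint_{|r|\le1}r\varphi(x)\,d\tilde\Pi+\iint_{|r|>1}r\varphi(x)\,d\Pi .
\]
Here $W$ is a Gaussian White Noise, $\Pi$ is an independent Poisson measure of intensity $dx\,\nu(dr)$, and $\tilde\Pi$ is its compensated version. Both $\sigma W$ and $\Pi$ are functions of $L$. We only require that $(\sigma,\nu)\neq(0,0)$ and that $L$ be tempered. The latter is equivalent to $\int_{|r|>1}|r|^\varepsilon\nu(dr)<\infty$ for some $\varepsilon>0$ \citep{DH17}. Set
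\[
\Psi(t)=\sigma^2t^2+\int\min(1,r^2t^2)\,\nu(dr),\qquad L^\Psi=\Big\{h:\int_{\R^d}\Psi(h(x))\,dx<\infty\Big\}.
\]
For $h\in L^\Psi$, the integral of $h$ with respect to the noise is represented by
\[
J(h)=\sigma\int h\,dW+\iint_{|rh(x)|\le1}rh(x)\,d\tilde\Pi+\iint_{|rh(x)|>1}rh(x)\,d\Pi .
\]
We write $A\doteq B$ when the random variable $A-B$ is almost surely constant.

A measurable Hermitian function $m$ is said to be \emph{admissible} for $L$ if
\begin{itemize}
\item[(A1)] $\int|m(\xi)|^2(1+|\xi|^2)^{-N}d\xi<\infty$ for some $N\in\mathbb N$;
\item[(A2)] $T_m\varphi\in L^\Psi$ for every $\varphi\in\cS$.
\end{itemize}
Smooth symbols are always admissible. If $L$ has finite variance, then $\Psi(t)\le Ct^2$ and (A2) follows from (A1). If $L$ is $\beta$-stable, (A2) reads $T_m\varphi\in L^\beta(\R^d)$.

\begin{Prop}\label{prop:filter}
Let $m$ be admissible. There exists a random field $\cL_mL$, a function of $L$ and jointly stationary with it, such that $\langle\cL_mL,\varphi\rangle\doteq J(T_m\varphi)$ for all $\varphi\in\cS$. It is unique up to an additive constant.
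\end{Prop}

For smooth $m$ we take the pathwise version of $\cL_mL$.

\subsection{Statement of the main result}

Let $f$ be admissible and let $g$ be a symbol function, with zero set $Z=g^{-1}(\{0\})$. We study
\begin{equation}\label{eq:main}
\cL_gU=X,\qquad X=\cL_fL .
\end{equation}
These source terms include all L\'evy White Noises and all centred stationary Gaussian fields with a spectral density. Solutions may be defined on any extension of the probability space, and $(U,L)$ is always required to be jointly stationary. This is automatic for a stationary $U$ when $\cL_gU=L$. In general it can be arranged by redrawing $L$ from its conditional law given $X$.

When $g$ is smooth, $U$ is a \emph{strict solution} if (\ref{eq:main}) holds almost surely in $\cS'$. When $g$ is only continuous, $\cL_g$ is not defined on $\cS'$, and we ask only that $\hat U=\hat X/g$ away from $Z$. Precisely, $U$ is a \emph{spectral solution} if
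\begin{equation}\label{eq:spectral}
T_{f/g}\varphi\in L^\Psi\quad\text{and}\quad\langle U,\varphi\rangle\doteq J(T_{f/g}\varphi)\qquad\text{for all }\varphi\in\cS_Z .
\end{equation}
A strict solution is a spectral solution, as one sees by testing (\ref{eq:main}) against $T_{1/g}\varphi\in\cS$. The same holds, when $L$ has finite variance, for a square-integrable solution of the identity $g\hat U=\hat X$ between orthogonal random measures.

\begin{Theo}\label{th:main}
Let $f$ be admissible for $L$ and let $g$ be a symbol function whose zero set $Z$ is negligible. Equation (\ref{eq:main}) has a spectral solution if and only if $f/g$ is admissible for $L$. In this case the spectral solutions are exactly the fields
\[
U=\cL_{f/g}L+a+H,
\]
where $a\in\R$ and $H$ is a stationary field with spectrum in $Z$, independent of $L$.
\end{Theo}

For strict solutions, the mean of the noise plays a role. Let $\gamma_n=\gamma+\int_{1<|r|\le n}r\,\nu(dr)$, and let $\bar\gamma=\lim_n\gamma_n$ when this limit exists. It is the mean of $L$ if $L$ is integrable, and it is zero if $L$ is symmetric.

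\begin{Theo}\label{th:strict}
Let $f$ and $g$ be smooth symbols, and suppose that $Z$ is negligible or that $f=1$.
\begin{itemize}
\item[(i)] If (\ref{eq:main}) has a strict solution, then $Z$ is negligible and $f/g$ is admissible.
\item[(ii)] Conversely, let $Z$ be negligible and $f/g$ admissible. If $g(0)=0\neq f(0)$, then $\bar\gamma$ exists, and in this case we suppose that $\bar\gamma=0$. Then there is a strict solution $U_0$ which is a function of $L$. The strict solutions are exactly the fields $U_0+H$, where $H$ is stationary, independent of $L$, and $\cL_gH=0$. The solution is unique if and only if $Z=\emptyset$.
\item[(iii)] If $f(0)\ne0$ and the origin is an isolated zero of $g$, the condition $\bar\gamma=0$ is necessary.
\end{itemize}
\end{Theo}

\begin{Rem}
In particular, let $L$ be symmetric or have mean zero, and let $\cL_g$ be any nonzero differential operator with real constant coefficients. Then $\cL_gU=L$ has a stationary tempered solution if and only if $1/g$ is admissible.
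\end{Rem}

\begin{Rem}
When $L$ has finite variance, $\mu_X$ is proportional to $|f|^2d\xi$, and admissibility of $f/g$ is exactly (\ref{eq:CAD}). Allowing solutions without moments therefore creates no new case of existence. When the variance is infinite, (A2) is an additional constraint, which involves the tails of the noise.
\end{Rem}

\begin{Rem}
The proof of Theorem \ref{th:main} only uses that $Z$ is closed, symmetric and negligible, and that $f/g$ is locally square-integrable outside $Z$. It therefore also applies to measurable symbols for which such a set exists.
\end{Rem}

\section{Theoretical framework and proof of the main result}\label{sec:proof}

\subsection{Integrals with respect to the noise}

The function $\Psi$ is even and nondecreasing on $\R_+$, with $\Psi(2t)\le4\Psi(t)$ and $\Psi(t)\ge\Psi(1)\min(1,t^2)$. The Orlicz space $L^\Psi$ is a complete metrizable vector space, in which $h_n\to0$ if and only if $\int\Psi(h_n)\to0$. It contains $\cS$, since $\Psi(t)\le C|t|^\varepsilon$ near $0$ for a small $\varepsilon>0$. We use the following standard properties of Gaussian and Poisson integrals \citep{RR,Kallenberg}.
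\begin{itemize}
\item[(J1)] $J$ commutes with translations and is additive over functions supported on disjoint sets.
\item[(J2)] $J(ah+bh')\doteq aJ(h)+bJ(h')$, and $J(\varphi)\doteq\langle L,\varphi\rangle$ for $\varphi\in\cS$. Indeed, only the compensators differ.
\item[(J3)] If $\int\Psi(h_n)\to0$, then $J(h_n)\to0$ in probability. For fixed $h$, the contribution to $J(h)$ of the jumps $|r|>n$ tends to $0$ in probability.
\item[(J4)] $|\E e^{iJ(h)}|=\exp(-\int\psi(h))$, where $\psi(t)=\sigma^2t^2/2+\int(1-\cos rt)\,\nu(dr)$.
\end{itemize}
Since $1-(\sin u)/u\ge\min(1,u^2)/7$, we also have
\begin{equation}\label{eq:psi}
\int_0^1\psi(st)\,ds\ge\Psi(t)/7 .
\end{equation}
For $j\in\Z^d$, let $Q_j=j+[0,1)^d$ and let $L_j$ be the restriction of $(\sigma W,\Pi)$ to $Q_j$, translated back to $Q_0$. The $L_j$ are independent and identically distributed, and they generate the same $\sigma$-field as $L$. We denote by $L'$ an independent copy of $L$, and by $J'$ the corresponding integral.

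\subsection{Fields with a negligible spectrum}

\begin{Lemma}\label{lem:indep}
Let $H_1,\dots,H_s$ be random fields with spectrum in a closed negligible set $Z$, and let $Y=(Y_j)_{j\in\Z^d}$ be independent and identically distributed. Suppose that the joint law of $(H_1,\dots,H_s,Y)$ is invariant under the translations of $n\Z^d$, for some $n\ge1$. Then $(H_1,\dots,H_s)$ is independent of $Y$.
\end{Lemma}

\noindent\textbf{Proof:} Let $\varphi_1,\dots,\varphi_s$ be band-limited and set $h(x)=\sum_i\langle H_i,\tau_x\varphi_i\rangle$. By density and by the use of characteristic functionals, it suffices to show that $h(0)$ is independent of $Y$. The function $h$ has spectrum in a deterministic compact negligible set $K$.

We first approximate $h$ in a space of small dimension. Fix $\varepsilon>0$. Choose $\delta>0$ so that the $\delta$-neighbourhood $O$ of $K$ contains at most $\varepsilon R^d$ points of $R^{-1}\Z^d$ for all large $R$. Let $\chi\in C_c^\infty((-\pi,\pi)^d)$ be equal to $1$ on $[-1,1]^d$, and expand $\chi(\cdot/R)h$ in a Fourier series on $[-\pi R,\pi R]^d$. The coefficient of frequency $\omega\in R^{-1}\Z^d$ is a fixed multiple of $\langle\hat h,\hat\chi(R(\omega-\cdot))\rangle$. The distribution $\hat h$ is supported in $K$ and has a finite random order $p$. For $\omega\notin O$ and every $M$, this coefficient is thus at most $C_MR^p(R\operatorname{dist}(\omega,K))^{-M}$, with $C_M$ random and independent of $R$ and $\omega$. The sum of these bounds is $O(R^{d+p-M})$ for $M>d$. Let $h_R$ be the real part of the sum of the terms with $\omega\in O$. We obtain
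\begin{equation}\label{eq:approx}
\sup_{[-R,R]^d}|h-h_R|\to0\quad\text{almost surely},
\end{equation}
and $h_R$ lies in a deterministic real vector space $V_R$ of dimension at most $2\varepsilon R^d$.

Now let $\eta_0$ be a centred function of finitely many $Y_j$, with $|\eta_0|\le1$, and let $\eta_k$ be its translates. Choose a multiple $q$ of $n$ such that the $\eta_k$, $k\in q\Z^d$, are independent. Put $\Lambda=q\Z^d\cap[-R,R]^d$, and let $t$ be a real number which is not an atom of $h(0)$. The sets $\{k\in\Lambda:v(k)>t\}$, $v\in V_R$, form a class $\mathcal C$ of Vapnik--Chervonenkis dimension at most $\dim V_R+1$ \citep{Dudley}. Set $\theta=2\varepsilon(q/2)^d$, which is less than $1$ for small $\varepsilon$. Sauer's lemma \citep{Sauer} gives $\limsup_R|\Lambda|^{-1}\log|\mathcal C|\le\theta\log(e/\theta)$. By Hoeffding's maximal inequality,
\[
\E\Big|\sum_{k\in\Lambda}\eta_k\one_{\{h_R(k)>t\}}\Big|\le\E\max_{S\in\mathcal C}\Big|\sum_{k\in S}\eta_k\Big|\le\sqrt{2|\Lambda|\log(2|\mathcal C|)} .
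\]
By (\ref{eq:approx}), stationarity and the choice of $t$, replacing $h_R$ by $h$ changes the left side by $o(|\Lambda|)$. All the pairs $(\eta_k,h(k))$ have the same law, so
\[
\big|\E[\eta_0\one_{\{h(0)>t\}}]\big|\le\sqrt{2\theta\log(e/\theta)} .
\]
Letting $\varepsilon\to0$ shows that this expectation vanishes, which proves the independence. $\blacksquare$

\begin{Lemma}\label{lem:finite}
Let $H$ be stationary with spectrum in a finite set on which the smooth symbol $g$ vanishes. Then $\cL_gH=0$.
\end{Lemma}

\noindent\textbf{Proof:} We have $H(x)=\sum_\zeta p_\zeta(x)e^{i\zeta\cdot x}$ with random polynomials $p_\zeta$. Each term can be isolated by a convolution, so $|p_\zeta|$ is stationary. For fixed $x$, the variables $|p_\zeta(tx)|$ therefore cannot tend to infinity with positive probability as $t\to\infty$. Hence every $p_\zeta$ is constant. $\blacksquare$

\subsection{Proof of the main result}

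\subsubsection{Proof of Proposition \ref{prop:filter}}

Write $T=T_m$. By (A1), $T$ is continuous from $\cS$ to $L^2$. By (A2) and the closed graph theorem, it is continuous from $\cS$ to $L^\Psi$. The map $\varphi\mapsto J(T\varphi)-J'(T\varphi)$ is then linear and continuous in probability, so it has a version in $\cS'$. Fixing a typical value of $L'$ gives a random field $F=F(L)$ with
\[
\langle F,\varphi\rangle=J(T\varphi)+a(\varphi),\qquad a(\varphi)\text{ deterministic}.
\]
This holds first on a countable dense set, by Fubini's theorem, and then for all $\varphi$, by (J2) and (J3).

It remains to correct $F$ so that it becomes stationary. Set $b_x(\varphi)=a(\tau_x\varphi)-a(\varphi)$. By (J1),
\[
b_x(\varphi)=\langle F(L),\tau_x\varphi\rangle-\langle F(\tau_{-x}L),\varphi\rangle\quad\text{almost surely}.
\]
Thus $b_x\in\cS'$. Moreover $\langle F,\tau_x\varphi\rangle$ has the law of $\langle F,\varphi\rangle+b_x(\varphi)$, so $b_x(\varphi)$ is continuous in $x$. Choose $M$ and $N$ such that $|\langle F,\cdot\rangle|\le M\|\cdot\|_N$ with probability greater than $1/2$. This bound holds simultaneously for $F(L)$ and $F(\tau_{-x}L)$ with positive probability, whence $|b_x(\varphi)|\le C(1+|x|)^N\|\varphi\|_N$. Fix $\rho\in\cS$ with $\int\rho=1$ and define $c\in\cS'$ by
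\[
c(\varphi)=\int\varphi(y)b_y(\rho)\,dy-\int\rho(y)b_y(\varphi)\,dy .
\]
From $b_{x+y}(\varphi)=b_x(\tau_y\varphi)+b_y(\varphi)=b_y(\tau_x\varphi)+b_x(\varphi)$ we get
\[
c(\tau_x\varphi)-c(\varphi)=b_x(\varphi*\rho)-\big(b_x(\rho*\varphi)-b_x(\varphi)\big)=b_x(\varphi).
\]
Hence $a-c$ is translation invariant, and $\cL_mL=F-c$ is jointly stationary with $L$. Two such fields differ by a deterministic stationary distribution, which is a constant. $\blacksquare$

\subsubsection{Proof of Theorem \ref{th:main}}

Write $m=f/g$ and $T=T_m$. If $m$ is admissible, the fields described in the theorem satisfy (\ref{eq:spectral}) by Proposition \ref{prop:filter}. Conversely, let $U$ be a spectral solution. Denote by $\kappa(l)$ a regular conditional law of $U$ given $L=l$, and by $\Phi_l$ its characteristic functional, which is continuous on $\cS$. Joint stationarity gives $\kappa(\tau_xL)=\tau_x\kappa(L)$ almost surely, for each $x$.

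For $A\subset\Z^d$, let $L^A$ be the noise equal to $L'$ on $Q_A=\bigcup_{j\in A}Q_j$ and to $L$ elsewhere. It has the law of $L$, and its integral is
\begin{equation}\label{eq:JA}
J^A(h)=J(h)+J'(h\one_{Q_A})-J(h\one_{Q_A}).
\end{equation}
Call $A$ \emph{periodic} if it is invariant under some $n\Z^d$. Given periodic sets $A_1,\dots,A_s$, we may draw fields $U_1,\dots,U_s$ which, conditionally on $(L,L')$, are independent with laws $\kappa(L^{A_i})$. The whole family is then invariant under a lattice $n\Z^d$. For $\varphi\in\cS_Z$, the constant $\langle U_i,\varphi\rangle-J^{A_i}(T\varphi)$ does not depend on $i$. We shall apply Lemma \ref{lem:indep} to combinations of the $U_i$, with $Y_j=(L_j,L'_j)$.

\medskip
\emph{Step 1: the noise acts on the conditional law by translation.} Take $A_1=A_2=A_3=\emptyset$. The fields $U_1-U_3$ and $U_2-U_3$ have spectrum in $Z$, so the pair is independent of $L$. Hence
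\[
\Phi_L(\varphi)\,\Phi_L(\phi)\,\overline{\Phi_L(\varphi+\phi)}
\]
is deterministic. By separability and continuity, there is a set $\Omega_0$ of values $l$, of full measure, on which this product does not depend on $l$, for all $\varphi,\phi\in\cS$. Taking $\phi=0$ shows that $|\Phi_l|$ does not depend on $l\in\Omega_0$.

Fix $l_0\in\Omega_0$ and a convex symmetric open neighbourhood $\mathcal N$ of $0$ on which $\Phi_{l_0}$ does not vanish. For $l\in\Omega_0$, the function $c_l=\Phi_l/\Phi_{l_0}$ is continuous and of modulus one on $\mathcal N$. It satisfies $c_l(\varphi+\phi)=c_l(\varphi)c_l(\phi)$ whenever the three arguments lie in $\mathcal N$. Its argument is therefore additive near $0$, and extends to a continuous linear form $F(l)\in\cS'$. Since $c_l(\varphi)=c_l(\varphi/n)^n$, we obtain
\begin{equation}\label{eq:Phi}
\Phi_l(\varphi)=\Phi_{l_0}(\varphi)\,e^{i\langle F(l),\varphi\rangle},\qquad\varphi\in\mathcal N .
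\end{equation}
The map $F$ is measurable because $\langle F(l),\varphi\rangle=\lim_n n\operatorname{Im}c_l(\varphi/n)$.

For any $A\subset\Z^d$, set $D_A=F(L^A)-F(L)$, and write $D_j=D_{\{j\}}$. By (\ref{eq:Phi}), $\Phi_{L^A}(t\varphi)/\Phi_L(t\varphi)=e^{it\langle D_A,\varphi\rangle}$ for small $t$. The equivariance of $\kappa$ thus shows that $D_j$ has the law of $\tau_jD_0$. Similarly, (\ref{eq:spectral}) gives
\begin{equation}\label{eq:DA}
\langle D_A,\varphi\rangle=J^A(T\varphi)-J(T\varphi),\qquad\varphi\in\cS_Z .
\end{equation}

\emph{Step 2: additivity.} We claim that
\begin{equation}\label{eq:add}
D_{A\cup B}=D_A+D_B\quad\text{almost surely, for disjoint }A,B\subset\Z^d .
\end{equation}
Suppose first that $A$ and $B$ are periodic, and take $(A_1,\dots,A_4)=(A\cup B,\emptyset,A,B)$. By (\ref{eq:JA}), the field $U_1+U_2-U_3-U_4$ has spectrum in $Z$, so it is independent of $(L,L')$. For small $t$, its conditional characteristic functional at $t\varphi$ is
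\[
|\Phi_{l_0}(t\varphi)|^4\exp\big(it\langle D_{A\cup B}-D_A-D_B,\varphi\rangle\big).
\]
Hence $D_{A\cup B}-D_A-D_B$ is deterministic. Exchanging $L$ and $L'$ on $Q_A$ preserves their joint law and changes the sign of this distribution, which must then be zero.

Next, if $\one_{A_n}\to\one_A$ pointwise, then $\langle D_{A_n},\varphi\rangle\to\langle D_A,\varphi\rangle$ in probability. To see this, approximate $\langle F(L),\varphi\rangle$ in probability by a function of finitely many $L_j$, and use that all the $L^{A_n}$ have the same law. Any disjoint pair $(A,B)$ is the pointwise limit of the periodic extensions of its traces on $[-n,n)^d$. This proves (\ref{eq:add}).

By definition, $D_j$ is a function of $(L,L'_j)$. By (\ref{eq:add}) it equals $F(L')-F(L^{\Z^d\setminus\{j\}})$, which is a function of $(L',L_j)$. It is therefore a function of $(L_j,L'_j)$ alone, and it changes sign when these two are exchanged. So the $D_j$ are independent and symmetric, and
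\begin{equation}\label{eq:series}
\sum_{j\in\Z^d}\langle D_j,\varphi\rangle=\langle D_{\Z^d},\varphi\rangle\quad\text{in probability, for every }\varphi\in\cS .
\end{equation}
The three-series theorem gives $\sum_j\E\min(1,\langle D_j,\varphi\rangle^2)<\infty$. As $D_j$ has the law of $\tau_jD_0$, we conclude that
\begin{equation}\label{eq:l2}
\sum_{j\in\Z^d}\langle D_0,\tau_j\varphi\rangle^2<\infty\quad\text{almost surely}.
\end{equation}

\emph{Step 3: identification across $Z$.} Let $\varphi$ be band-limited and put $w(x)=\langle D_0,\tau_x\varphi\rangle$. Choose an integer $q$ such that $\operatorname{supp}\hat\varphi\subset(-\pi q,\pi q)^d$. Applying (\ref{eq:l2}) to finitely many translates of $\varphi$ shows that $w$ is square-summable on $q^{-1}\Z^d$. Up to a constant factor, these values are the Fourier coefficients of $\hat w$ on that cube, so $\hat w\in L^2$. It follows that $\hat D_0\in L^2_{\rm loc}(\R^d)$ almost surely.

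The distribution $\ell=L^{\{0\}}-L$ has compact support, and $\langle\ell,h\rangle=J'(h\one_{Q_0})-J(h\one_{Q_0})$ for every smooth $h$. By (\ref{eq:JA}) and (\ref{eq:DA}), $\langle D_0,\varphi\rangle=\langle\ell,T\varphi\rangle$ for $\varphi\in\cS_Z$. This means that $\hat D_0=m\hat\ell$ outside $Z$. Since $\hat D_0$ is a function and $Z$ is negligible, almost surely
\[
\hat D_0=m\hat\ell\quad\text{almost everywhere on }\R^d .
\]
The function $\hat\ell$ is continuous. For each $\xi_0$ we have $\hat\ell(\xi_0)\neq0$ with positive probability, because the noise is not deterministic. Hence $m\in L^2_{\rm loc}(\R^d)$, and $\langle D_0,\varphi\rangle=\langle\ell,T\varphi\rangle$ for \emph{every} band-limited $\varphi$. By (J4), $\E e^{i\langle D_j,\varphi\rangle}=\exp(-2\int_{Q_j}\psi(T\varphi))$, and (\ref{eq:series}) yields
\[
\exp\Big(-2\int_{\R^d}\psi(T\varphi)\Big)=\E\,e^{i\langle D_{\Z^d},\varphi\rangle}.
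\]
The right side is continuous on $\cS$. So there are $N$ and $\delta>0$ such that $\int\psi(T\varphi)\le1$ whenever $\varphi$ is band-limited and $\|\varphi\|_N\le\delta$. By (\ref{eq:psi}), for these $\varphi$,
\begin{equation}\label{eq:bound}
\int_{\R^d}\Psi(T\varphi)\le7 .
\end{equation}

\emph{Step 4: admissibility.} Separating real and imaginary parts in (\ref{eq:bound}) gives
\[
\int\min(1,|T\varphi|^2)\le C_0:=14/\Psi(1)
\]
for every complex band-limited $\varphi$ with $\|\varphi\|_N\le\delta$. Fix $\rho>0$ so small that a ball of radius $1/(2\rho)$ has volume greater than $C_0$. Suppose in addition that $\hat\varphi$ is supported in a ball $B(\xi_0,\rho)$, and let $h(x)=e^{-i\xi_0\cdot x}T\varphi(x)$. This function is continuous and vanishes at infinity. By Bernstein's inequality it is Lipschitz with constant $\rho\|h\|_\infty$, so $|h|\ge\|h\|_\infty/2$ on some ball of radius $1/(2\rho)$. This forces $\|h\|_\infty<2$, and then
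\[
\|\overline m\hat\varphi\|_2^2=\|h\|_2^2\le4C_0 .
\]
We apply this to $\hat\varphi=c(1+|\xi_0|)^{-N}\chi(\cdot-\xi_0)$, where $\chi\in C_c^\infty(B(0,\rho))$ equals $1$ on $B(0,\rho/2)$ and $c>0$ is small, independently of $\xi_0$. We find $\int_{B(\xi_0,\rho/2)}|m|^2\le C(1+|\xi_0|)^{2N}$, which proves (A1).

By (A1), $T$ is continuous from $\cS$ to $L^\infty$. Band-limited functions are dense, so Fatou's lemma extends (\ref{eq:bound}) to every $\varphi\in\cS$ with $\|\varphi\|_N<\delta$. Since $L^\Psi$ is a vector space, (A2) follows.

\medskip
\emph{Step 5: decomposition.} The field $H=U-\cL_mL$ is now defined, and it is jointly stationary with $L$. For $\varphi\in\cS_Z$, the variable $\langle H,\varphi\rangle$ is constant. By stationarity it equals $\langle H,\tau_x\varphi\rangle$, so $\langle H,\partial_i\varphi\rangle=0$. Outside $Z$, the distribution $\hat H$ is thus deterministic and annihilated by every coordinate $\xi_i$. It is therefore a multiple of the Dirac mass at the origin there. Hence $H-a$ has spectrum in $Z$ for some $a\in\R$, and it is independent of $L$ by Lemma \ref{lem:indep}. $\blacksquare$

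\subsubsection{Proof of Theorem \ref{th:strict}}

(i) If $Z$ is negligible, apply Theorem \ref{th:main}. Suppose that $f=1$ and that $Z$ has positive measure, and let $\xi_0$ be a density point of $Z$. All derivatives of $g$ vanish at $\pm\xi_0$: otherwise the first nonzero term of the Taylor expansion would make $g$ nonzero on a truncated open cone with vertex $\xi_0$. Let $\varphi_R(x)=\cos(\xi_0\cdot x)\varphi(x/R)$, with $\varphi$ band-limited and $\varphi(0)=1$. The function $\hat\varphi_R$ is supported within $O(1/R)$ of $\pm\xi_0$, and each of its derivatives grows polynomially in $R$. Hence $T_g\varphi_R\to0$ in $\cS$, and $\langle L,\varphi_R\rangle=\langle U,T_g\varphi_R\rangle\to0$. By (J4) and Fatou's lemma, $\int\psi(t\cos(\xi_0\cdot x))\,dx=0$ for every $t$. Thus $\psi=0$, a contradiction.

\medskip
(ii) Let $m=f/g$ and $V=\cL_mL$. Since $T_mT_g=T_f$, the field $\cL_gV-\cL_fL$ is deterministic and stationary, so
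\[
\cL_gV=\cL_fL+c
\]
for a constant $c$. If $g(0)\ne0$, take $U_0=V-c/g(0)$.

Suppose that $g(0)=0$, and let us compute $c$. Take a band-limited $\varphi$ with $\int\varphi=1$, and put $k=T_f\varphi$, so that $\int k=f(0)$. The Fourier transform of $T_g\varphi$ vanishes at the origin, so it can be written $\sum_i\xi_i\chi_i(\xi)$ with $\chi_i\in C_c^\infty$. For small $\varepsilon$, the function $\xi_i/(1-e^{-i\varepsilon\xi_i})$ is smooth near the support of $\chi_i$. Taking real parts, we get $T_g\varphi=\sum_i(\varphi_i-\tau_{\varepsilon e_i}\varphi_i)$ with $\varphi_i\in\cS$. Set $h_i=T_m\varphi_i$, so that $k=\sum_i(h_i-\tau_{\varepsilon e_i}h_i)$. The constants in Proposition \ref{prop:filter} are translation invariant, and therefore
\begin{equation}\label{eq:c}
\langle L,k\rangle+c=\langle V,T_g\varphi\rangle=\sum_i\big(J(h_i)-J(\tau_{\varepsilon e_i}h_i)\big).
\end{equation}
Let $I_n(h)=\sigma\int h\,dW+\iint_{|r|\le n}rh\,d\tilde\Pi$, which is linear on $L^2$. For $h\in L^2\cap L^\Psi$, (J3) gives
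\[
J(h)=I_n(h)+\iint_{|r|\le n,\ |rh(x)|>1}rh(x)\,dx\,\nu(dr)+o(1)
\]
in probability as $n\to\infty$. The middle term is finite and translation invariant, so the right side of (\ref{eq:c}) is $I_n(k)+o(1)$. On the other hand $\langle L,k\rangle=I_n(k)+f(0)\gamma_n+o(1)$. Hence $f(0)\gamma_n\to-c$. If $f(0)=0$, then $c=0$. Otherwise $\bar\gamma$ exists and $c=-f(0)\bar\gamma$. Under our assumptions we may thus take $U_0=V$.

If $U$ is another strict solution, then $H=U-U_0$ satisfies $\cL_gH=0$. It has spectrum in $Z$, and it is independent of $L$ by Lemma \ref{lem:indep}. The converse is immediate. If $Z=\emptyset$, then $H=0$. If $g(\xi_0)=0$, one may take $H(x)=\cos(\xi_0\cdot x+\Theta)$ with an independent uniform phase $\Theta$.

\medskip
(iii) If $U$ is a strict solution, then (i) and the computation above give $\cL_g(U-V)=f(0)\bar\gamma$. Let $\chi\in C_c^\infty$ be real and even, with $\chi(0)=1$ and $Z\cap\operatorname{supp}\chi=\{0\}$. The stationary field $H=\cL_\chi(U-V)$ satisfies $\cL_gH=f(0)\bar\gamma$, so it has spectrum in $\{0\}$. Lemma \ref{lem:finite} gives $\bar\gamma=0$. $\blacksquare$

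\section{Gaussian source terms: the range of the second order criterion}\label{sec:gauss}

Condition (\ref{eq:CAD}) makes sense for every spectral measure, with the convention that it fails if $\mu_X(Z)>0$. One would like it to be necessary, without moment assumptions on $U$, for every Gaussian source term and every symbol. This statement is false, but it holds in two broad cases.

\begin{Theo}\label{th:gauss}
Let $g$ be a smooth symbol and let $X$ be a centred stationary Gaussian field. Suppose that
\begin{itemize}
\item[(a)] $Z$ is finite, or
\item[(b)] $Z$ is negligible and $\mu_X$ is absolutely continuous.
\end{itemize}
Then $\cL_gU=X$ has a stationary solution in $\cS'$ if and only if (\ref{eq:CAD}) holds. On the other hand, for $d=1$ there are pairs $(g,X)$ for which (\ref{eq:CAD}) fails and a stationary solution exists. One such pair has $Z$ countable, and another has $\mu_X$ absolutely continuous.
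\end{Theo}

\noindent\textbf{Proof:} Under (\ref{eq:CAD}), the Gaussian field with Fourier transform $\hat X/g$ is a solution. In case (b), $X$ has the law of $\cL_fW$, where $f$ is a constant multiple of the square root of the spectral density. Given a stationary solution $U$, draw $W$ from its conditional law given $\cL_fW=X$, conditionally independently of $U$. Then $U$ is a spectral solution of (\ref{eq:main}), and Theorem \ref{th:main} gives (A1) for $f/g$, which is (\ref{eq:CAD}). Case (a) is proven in Appendix \ref{app:finite}, and the counterexamples are constructed in Appendix \ref{app:counter}. $\blacksquare$

\medskip
Thus ``finite'' cannot be replaced by ``countable'' in (a), and neither hypothesis of (b) can be dropped. In particular, Theorem \ref{th:main} cannot be extended to arbitrary source terms with (\ref{eq:CAD}) as the criterion.

\section{Application to known spatial models}\label{sec:space}

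For the Mat\'ern symbol $(\kappa^2+|\xi|^2)^{\alpha/2}$ with $\kappa>0$, the function $1/g$ is a smooth symbol, and there is a unique stationary solution for every noise. The tails of the noise start to matter when $g$ has zeros.

\begin{Example}[Mat\'ern model without range parameter]\label{ex:riesz}
Let $\alpha>0$. \emph{The equation $(-\Delta)^{\alpha/2}U=L$ has a spectral solution if and only if}
\[
\alpha<\frac d2\quad\text{and}\quad\int_{|r|>1}|r|^{p}\,\nu(dr)<\infty,\qquad p=\frac d{d-\alpha}.
\]
Indeed, (A1) for $m=|\xi|^{-\alpha}$ is equivalent to $\alpha<d/2$. Then $1<p<2$ and $T_m\varphi=E*\varphi$, where $E(x)=c|x|^{\alpha-d}$ belongs to weak $L^p$. By Young's inequality, $h=T_m\varphi$ belongs to weak $L^p$, and it belongs to $L^2$ by (A1). Hence $\int\min(1,r^2h^2)\le C\min(r^2,|r|^p)$, and the moment condition implies (A2).

Conversely, let $\varphi\ge0$ be nonzero with compact support. Then $h(x)\ge c'|x|^{\alpha-d}$ for large $x$, so the volume of $\{h>\lambda\}$ is at least $c''\lambda^{-p}$ for small $\lambda$. Since
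\[
\int\Psi(h)\ge\int\big|\{h>1/|r|\}\big|\,\nu(dr),
\]
(A2) implies the moment condition.
\end{Example}

\begin{Example}[Poisson equation]
Taking $\alpha=2$ and applying Theorem \ref{th:strict}, we find that \emph{$\Delta U=L$ has a stationary tempered solution if and only if $d\ge5$, $\int_{|r|>1}|r|^{d/(d-2)}\nu(dr)<\infty$, and $L$ has mean zero}. For a symmetric $\beta$-stable noise this requires $\beta>d/(d-2)$. The same threshold appears in \citet{DH19} for the convolution with the Green function. Below it, no other construction can give a stationary tempered solution.
\end{Example}

\section{Application to spatio-temporal models}\label{sec:time}

In this section the fields are defined over $\R^d\times\R$, and $d$ is the spatial dimension.

\begin{Example}[Heat equation]
\emph{The equation $\partial_tU-\Delta U=L$ has a stationary tempered solution if and only if $d\ge3$, $\int_{|r|>1}|r|^{1+2/d}\nu(dr)<\infty$, and $L$ has mean zero.}

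The symbol $i\omega+|\xi|^2$ vanishes only at the origin, and its reciprocal satisfies (A1) exactly when $d\ge3$ \citep[Appendix D]{CAD}. Up to a reflection, $T_m$ is the convolution with the heat kernel $E$. By parabolic scaling, $E$ belongs to weak $L^p$ with $p=1+2/d\in(1,2)$. For $\varphi\ge0$ nonzero with compact support, $E*\varphi\ge ct^{-d/2}$ when $|x|^2\le t$ and $t$ is large. So the volume of $\{E*\varphi>\lambda\}$ is at least $c'\lambda^{-p}$ for small $\lambda$. The argument of Example \ref{ex:riesz} and Theorem \ref{th:strict} give the claim.
\end{Example}

\begin{Example}[Wave equation]
The function $(|\xi|^2-\omega^2)^{-1}$ is not locally square-integrable. Hence \emph{$\partial_t^2U-\Delta U=L$ has no stationary tempered solution, in any dimension and for any L\'evy White Noise}. \citet{CAD} excluded the solutions of finite variance. The same conclusion holds whenever a smooth symbol vanishes on a piece of smooth submanifold of codimension one or two, since $|g|$ is then locally bounded by a multiple of the distance to it. The Helmholtz equation is an example.
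\end{Example}

\section{Conclusion}\label{sec:conc}

For source terms filtered from a L\'evy White Noise, stationary tempered solutions exist precisely when the quotient of the symbols defines a filter of that noise, subject to a centring condition for strict solutions. Every solution is then this filter plus an independent field with spectrum in the zeros of the symbol. Theorem \ref{th:gauss} shows that restrictions on the source term and on these zeros are needed, even in the Gaussian case.

We leave two questions open. First, in Theorem \ref{th:strict} we do not know whether $\bar\gamma=0$ is necessary when the origin is a non-isolated zero of $g$. This amounts to asking whether $\cL_gH=1$ can then have a stationary tempered solution. Second, the symbols in our counterexamples are not polynomials. We do not know whether (\ref{eq:CAD}) is necessary for every differential operator and every Gaussian source term.

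\appendix

\section{Proof of Theorem \ref{th:gauss} for finitely many zeros}\label{app:finite}

Let $U$ be a stationary solution, and set $v(\varphi)=(2\pi)^{d/2}\int_{\R^d\setminus Z}|\hat\varphi/g|^2d\mu_X$. For $\varphi\in\cS_Z$, the variable $\langle U,\varphi\rangle=\langle X,T_{1/g}\varphi\rangle$ is centred Gaussian with variance $v(\varphi)$. Choose $M$ and $N$ such that $|\langle U,\cdot\rangle|\le M\|\cdot\|_N$ with probability greater than $3/4$, and let $k=N+1$.

Suppose that $\hat\varphi$ vanishes to order $k$ on $Z$. Cutting off $\hat\varphi$ near $Z$ and near infinity gives $\varphi_n\in\cS_Z$ with $\|\varphi_n-\varphi\|_N\to0$ and $\hat\varphi_n\to\hat\varphi$ pointwise outside $Z$. If
\begin{equation}\label{eq:small}
\PP(|\langle U,\varphi\rangle|<1)>3/4,
\end{equation}
then $\liminf_n\PP(|\langle U,\varphi_n\rangle|<1)\ge1/2$. The Gaussian variances $v(\varphi_n)$ are then eventually at most $3$, and $v(\varphi)\le3$ by Fatou's lemma.

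Given $\phi\in\cS$ and vectors $a_\zeta\in\R^d$, $\zeta\in Z$, apply this to
\[
\hat\varphi(\xi)=\hat\phi(\xi)\prod_{\zeta\in Z}\big(\cos(a_\zeta\cdot\xi)-\cos(a_\zeta\cdot\zeta)\big)^k .
\]
The function $\varphi$ is a combination of at most $3^{k|Z|}$ translates of $\phi$, with coefficients bounded by $1$. By stationarity, (\ref{eq:small}) holds for all $\phi$ in a neighbourhood of $0$ which does not depend on the $a_\zeta$.

Now average the inequality $v(\varphi)\le3$ over independent $a_\zeta$, uniform on $[-R,R]^d$. For $\xi\notin Z$ we have $\xi\ne\pm\zeta$, so the mean of $(\cos(a_\zeta\cdot\xi)-\cos(a_\zeta\cdot\zeta))^2$ has a limit at least $1$ as $R\to\infty$. Jensen's inequality and Fatou's lemma give $v(\phi)\le3$ on that neighbourhood. Testing with translated bumps in frequency, as in Step 4, shows that (\ref{eq:CAD}) holds for the restriction of $\mu_X$ to $\R^d\setminus Z$.

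Finally, write $X=X_1+X_2$, where $X_1$ and $X_2$ are the spectral components of $X$ outside $Z$ and on $Z$. Let $U_1$ be the Gaussian field with Fourier transform $\hat X_1/g$. Then $U-U_1$ is stationary and $\cL_g(U-U_1)=X_2$, so $U-U_1$ has spectrum in $Z$. Lemma \ref{lem:finite} gives $X_2=0$, that is, $\mu_X(Z)=0$. $\blacksquare$

\section{Counterexamples for general Gaussian source terms}\label{app:counter}

The idea is to use frequencies lying in $Z$ to concentrate each spectral component on a set of small density. This device comes from Menshov-type representation theorems; see \citet{KO}.

For $k\ge1$, let $p_k(s)$ be the multiple of $(1+\cos s)^{n_k}$ with mean $1$ over a period. We take $n_k$ so large that $p_k(s)\le2^{-k}$ for $2^{-k}\le|s|\le\pi$. Let $\lambda_k=1+4^{-k}$, and choose $\varepsilon_k>0$ with
\[
\varepsilon_k\max p_k\le4^{-k},\qquad(n_k+1)\varepsilon_k\le4^{-k-1}.
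\]
In the first example we set $I_k=\{\lambda_k\}$, and in the second $I_k=[\lambda_k-\varepsilon_k/4,\lambda_k+\varepsilon_k/4]$. Let $Z$ consist of the points $\pm1$ and the sets $\pm(I_k+j\varepsilon_k)$, for $k\ge1$ and $0<|j|\le n_k$. It is closed and disjoint from every $\pm I_k$, and it is countable in the first example. Let $g\ge0$ be an even smooth function, with bounded derivatives, which vanishes exactly on $Z$. Then $0<g\le C\varepsilon_k$ on $\pm I_k$.

Let $G_k$ be independent centred stationary Gaussian processes of variance $1$, with spectral measures $\mu_k$ uniform on $I_k\cup(-I_k)$. Let $\Theta_k$ be uniform on $[-\pi,\pi]$, independent of each other and of the $G_k$. Define
\[
U(x)=\sum_{k\ge1}G_k(x)\,p_k(\varepsilon_kx+\Theta_k).
\]
By the Borel--Cantelli lemma, almost surely $|\Theta_k|\ge2^{1-k}$ for all large $k$. For these $k$, the factor $p_k(\varepsilon_kx+\Theta_k)$ is at most $2^{-k}$ when $|x|\le2^{-k}/\varepsilon_k$. For the other $x$ it is at most $4^{-k}/\varepsilon_k\le2^{-k}|x|$.

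The variances of $G_k$ and $G_k'$ are at most $4$, and $\sup_{[n,n+1]}|G_k|\le\int_n^{n+1}(|G_k|+|G_k'|)$. Hence $\E\sup_x|G_k(x)|/(1+x^2)$ is bounded in $k$. The series defining $U$ thus converges almost surely, uniformly after division by $(1+|x|)^3$. Its sum is a stationary tempered field.

The $k$-th term is $G_k$ plus a square-integrable stationary field whose spectral measure is carried by $Z$. The operator $\cL_g$ annihilates the latter, so
\[
\cL_gU=\sum_k\cL_gG_k=:X .
\]
The field $X$ is Gaussian, with the finite spectral measure $\mu_X=g^2\sum_k\mu_k$, which is absolutely continuous in the second example. However, $|g|^{-2}\mu_X=\sum_k\mu_k$ has infinite mass on $[-2,2]$, so (\ref{eq:CAD}) fails. $\blacksquare$

\end{document}
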